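\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathrm T}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Wr}{\mathrm{Wr}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\val}{val}

\title[Equidistribution of Weierstrass points]{A short proof of the non-Archimedean equidistribution of Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Amini's theorem that, in residue characteristic zero, the Weierstrass points of the powers of an ample line bundle on a Berkovich curve equidistribute with respect to Zhang's measure. The proof combines a Vandermonde determinant, the minimum principle on a graph, and the pigeonhole principle. It yields an explicit error term of optimal order, valid for every line bundle of degree at least $2g-1$.
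\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemann surface, the Weierstrass points of high powers of an ample line bundle spread out according to the Arakelov measure. This is due to Mumford and Neeman~\cite{Mumford, Neeman}. The non-Archimedean counterpart was conjectured by Baker (see~\cite{BJ}) and established by Amini~\cite{Amini}. The purpose of this paper is to give a simpler proof of it.

Throughout, $\K$ is an algebraically closed field, complete for a non-trivial non-Archimedean absolute value, whose residue field has characteristic zero. In particular, every nonzero integer has absolute value one. We fix a smooth proper connected curve $X$ over $\K$ of genus $g\geq 1$, and write $\mu_{\ad}$ for Zhang's canonical admissible measure on the Berkovich space $X^{\an}$. For a divisor $E=\sum a_p(p)$ we put $\delta_E=\sum a_p\delta_p$.

\begin{thm}[Amini]\label{thm:main}
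Let $L$ be a line bundle on $X$ with $\deg L>0$, and let $\mathcal W_n$ be the Weierstrass divisor of $L^{\otimes n}$. Then $\delta_{\mathcal W_n}/\deg(\mathcal W_n)$ tends weakly to $\mu_{\ad}$ on $X^{\an}$. The same holds after retraction to any skeleton.
\end{thm}

We deduce this from an estimate for a single line bundle. Let $\Gamma$ be a skeleton of $X^{\an}$, with retraction $\tau: X^{\an}\to\Gamma$. By an \emph{open segment} we mean a nonempty open interval contained in an edge of $\Gamma$; its endpoints may be vertices. The valence of $x\in\Gamma$ is denoted by $\val(x)$.

\begin{thm}\label{thm:estimate}
Let $M$ be a line bundle of degree $d\geq 2g-1$ on $X$, with Weierstrass divisor $\mathcal W$. Put $N=d-g+1$ and $\mu_M=\tau_*\delta_{\mathcal W}/\deg(\mathcal W)$. For every point $x$ and every open segment $I$ of $\Gamma$,
\[
\bigl|\mu_M(\{x\})-\mu_{\ad}(\{x\})\bigr|\leq \frac{\val(x)}N
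\qquad\text{and}\qquad
\bigl|\mu_M(I)-\mu_{\ad}(I)\bigr|\leq \frac 2N .
\]
\end{thm}

\begin{remark}
The bounds depend on $M$ only through its degree. Hence the powers of $L$ in Theorem~\ref{thm:main} can be replaced by any line bundles whose degrees tend to infinity. The order $1/N$ cannot be improved. On a Tate curve with origin $o$, the Weierstrass points of $\mathcal O(N\cdot o)$ are the $N^2$ points killed by $N$, and $N$ of them retract to $\tau(o)$ on the circle, while $\mu_{\ad}$ has no atoms.
\end{remark}

Here is the idea. To each tangent direction $\nu$ of $\Gamma$ we attach a function $h_\nu:\Gamma\to[0,1]$ such that the slope along $\nu$ of any piecewise linear function is the sum of $h_\nu$ over its divisor (Section~\ref{sec:currents}). This confines the slopes of the sections of $M$ to an explicit interval of length $d$. There are $d-g+1$ distinct integer slopes, and their sum is the slope of the Wronskian (Section~\ref{sec:wronskian}). They have almost no room to move in that interval, so their sum is known up to $gN$ (Section~\ref{sec:local}). Finally, the indicator functions of points and of open segments are linear combinations of the $h_\nu$ and a constant, and this gives the theorem (Section~\ref{sec:proof}).

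\medskip

The proof in~\cite{Amini} also starts from the slopes of the Wronskian. It then uses limit linear series and their reduced divisors, the equidistribution theorem for Okounkov bodies, and an asymptotic study of the minimal slopes along an edge. All three are replaced here by Lemma~\ref{lem:currents} and the counting argument of Proposition~\ref{prop:local}, which to our knowledge is new.

The other ideas have the following sources. That the reduction of the Weierstrass divisor is governed by sums of slopes is Amini's discovery~\cite[Theorem~1.5]{Amini}. Its derivation on annuli, through the slope formula for pluricanonical forms, is in the work of Amini, Gierczak and Richman~\cite[\S1.3]{AGR}. Thus Lemma~\ref{lem:wronskian} and formula~\eqref{eq:Z} are known; we prove both. Bounding the slopes in a linear system on a graph by its degree is a familiar device, see~\cite{HMY}. Richman~\cite{Richman} used electrical potentials and reduced divisors to prove equidistribution, with an error of the same order as ours, for the tropical Weierstrass points of a metric graph. His theorem assumes that these points are finite in number, and does not allow vertices of positive genus.

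The next three subsections state the standard facts on which the proof rests.

\subsection{Weierstrass divisor}\label{sec:weierstrass}
Write $M=\mathcal O(\mathcal D)$ with $\deg\mathcal D=d\geq 2g-1$. By Riemann--Roch, the space $H=H^0(X,\mathcal O(\mathcal D))\subset\K(X)$ has dimension $N=d-g+1$. Put $b=N(N-1)/2$. The Wronskian of a basis $f_1,\dots,f_N$ of $H$ is the nonzero rational section of $\Omega_X^{\otimes b}$ given locally by
\[
\Wr=\det\bigl(\partial^{\,j}f_i\bigr)_{1\leq i\leq N,\ 0\leq j<N}\ \eta^{\otimes b}.
\]
Here $\eta$ is any nonzero local meromorphic $1$-form, algebraic or analytic, and $\partial f=df/\eta$. The choice of $\eta$ is immaterial, because $(u\partial)^j=u^j\partial^j+(\text{lower order terms})$. A change of basis multiplies $\Wr$ by a nonzero constant. The Weierstrass divisor of $M$ is the effective divisor
\[
\mathcal W=N\mathcal D+\div(\Wr),\qquad \deg\mathcal W=Nd+b(2g-2)=gN^2 .
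\]

\subsection{Berkovich analytic curves}
Our reference is~\cite{BPR}. A semistable model of $X$ determines a skeleton $\Gamma\subset X^{\an}$, which is a finite connected metric graph. The skeleta form a directed system with inverse limit $X^{\an}$~\cite[Theorem~5.2]{BPR}. Theorem~\ref{thm:estimate} is trivial when $\Gamma$ is a point, so we assume that $\Gamma$ has an edge. Loop edges are always taken to be subdivided. For a vertex $x$, let $g_x\leq g$ be the genus of the corresponding component of the special fiber; at other points put $g_x=0$. The canonical divisor
\[
K=\sum_{x\in\Gamma}\bigl(2g_x-2+\val(x)\bigr)(x)
\]
is supported on the vertices.

The preimage under $\tau$ of the interior of an edge $e$ is an open annulus $\{|\varpi|<|T|<1\}$. The function $\theta=-\log|T|$ identifies this interior isometrically with an interval $(0,\ell_e)$, and replacing $T$ by $\varpi/T$ reverses the orientation. The point $\theta$ is the norm
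\begin{equation}\label{eq:norm}
\Bigl|\sum_k a_kT^k\Bigr|_\theta=\max_k\,|a_k|\exp(-k\theta).
\end{equation}

Piecewise linear functions on $\Gamma$ are understood to be continuous, with finitely many pieces and real slopes. We write $\T_x(\Gamma)$ for the set of the $\val(x)$ directions leaving $x$, and $d_\nu F$ for the slope of $F$ along such a direction $\nu$. The divisor
\[
\div(F)=-\sum_{x\in\Gamma}\Bigl(\sum_{\nu\in\T_x(\Gamma)}d_\nu F\Bigr)(x)
\]
has degree zero, and vanishes only when $F$ is constant.

\begin{thm}[Slope formula]\label{thm:slope}
Let $k\geq0$, and let $\omega$ be a nonzero rational section of $\Omega_X^{\otimes k}$. On the annulus above each edge write $\omega=w\,(dT/T)^{\otimes k}$. The functions $-\log|w|$ on the open edges extend to a piecewise linear function $F_\omega$ on $\Gamma$ with integer slopes, and
\[
\tau_*\div(\omega)=kK+\div(F_\omega).
\]
\end{thm}

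This is the Poincar\'e--Lelong formula~\cite[Theorem~2.6]{KRZB} for the $k$-th power of the dualizing sheaf of the model. That sheaf is generated by $dT/T$ at a node, and has degree $2g_x-2+\val(x)$ on the component $x$ by adjunction; see~\cite[\S2.4 and Lemma~2.14]{KRZB}, and compare~\cite{BN}. For $k=0$ it is the usual slope formula for a rational function $f$, with $F_f=-\log|f|$.

\subsection{Zhang's measure}
For $x,p\in\Gamma$ there is a unique piecewise linear function $j_{x,p}$ with
\[
\div(j_{x,p})=(p)-(x),\qquad j_{x,p}(x)=0;
\]
see~\cite{CR}. It is the potential of a unit electric current from $p$ to $x$, and $j_{x,p}(p)$ is the effective resistance between these points. Let $\rho_e$ be the effective resistance between the ends of an edge $e$ once its interior is deleted, with $\rho_e=\infty$ for a bridge. Zhang's measure~\cite{Zhang} is the probability measure
\[
\mu_{\ad}=\frac1g\Bigl(\sum_{x}g_x\,\delta_x+\sum_{e}\frac{d\theta|_e}{\ell_e+\rho_e}\Bigr).
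\]
Enlarging the skeleton only subdivides edges and attaches trees whose new vertices have genus zero. So, as a measure on $X^{\an}$, $\mu_{\ad}$ is the same for all skeleta.

\section{Slopes and currents}\label{sec:currents}

This section concerns only the graph. For $x\in\Gamma$ and $\nu\in\T_x(\Gamma)$, define
\[
h_\nu(p)=d_\nu\, j_{x,p}\qquad (p\in\Gamma).
\]
This is the part of a unit current from $p$ to $x$ that arrives through $\nu$. We extend $h_\nu$ linearly to divisors.

\begin{lemma}\label{lem:currents}
The functions $h_\nu$ have the following properties.
\begin{enumerate}
\item For every piecewise linear function $F$, we have $h_\nu(\div F)=d_\nu F$.
\item We have $0\leq h_\nu\leq1$, and $\sum_{\nu\in\T_x(\Gamma)}h_\nu=1-1_{\{x\}}$ for every $x$.
\item Let $I=(x,y)$ be an open segment, and let $\nu\in\T_x(\Gamma)$ and $\nu'\in\T_y(\Gamma)$ point into $I$. Then $h_\nu+h_{\nu'}=1_I+1-g\,\mu_{\ad}(I)$.
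\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\div F=\sum a_p(p)$, then $F-\sum a_p\,j_{x,p}$ has divisor zero, so it is constant. Take its slope along $\nu$.

(2) At $p=x$ all the $h_\nu$ vanish. Let $p\neq x$. The outgoing slopes of $j_{x,p}$ at $x$ add up to $1$, so it remains to see that they are nonnegative. Take a boundary point of the set where $j_{x,p}$ is minimal. There all outgoing slopes are nonnegative and one is positive. This point therefore has negative coefficient in $(p)-(x)$, so it is $x$.

(3) The function $j_{x,p}-j_{y,p}-j_{x,y}$ has divisor zero, whence
\[
h_\nu(p)+h_{\nu'}(p)=\bigl(d_\nu\, j_{x,p}+d_{\nu'}j_{x,p}\bigr)+a,\qquad a=-d_{\nu'}j_{x,y}.
\]
The bracket is the total drop in the slope of $j_{x,p}$ across $I$, which is $1_I(p)$. The constant $a$ is the part of a unit current from $y$ to $x$ that runs through $I$. Let $e$ be the edge containing $I$, and $|I|$ the length of $I$. If $e$ is a bridge, then $a=1$. Otherwise the remaining current $1-a$ runs through $\Gamma\setminus I$, which has resistance $\ell_e-|I|+\rho_e$ between $y$ and $x$. Equating the two potential drops gives $a\,|I|=(1-a)(\ell_e-|I|+\rho_e)$. In both cases $a=1-|I|/(\ell_e+\rho_e)=1-g\,\mu_{\ad}(I)$.
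\end{proof}

\section{Reduction of the Wronskian}\label{sec:wronskian}

We keep the notation of Section~\ref{sec:weierstrass}. The next lemma is the classical computation of the order of a Wronskian at a point, carried out on an annulus. It is the only place where the residue characteristic matters.

\begin{lemma}\label{lem:wronskian}
For each tangent direction $\nu$ of $\Gamma$, there is a basis $f_1,\dots,f_N$ of $H$ such that the integers $s_i=d_\nu F_{f_i}$ are pairwise distinct and $d_\nu F_{\Wr}=s_1+\dots+s_N$.
\end{lemma}

\begin{proof}
Choose the coordinate $T$ so that $\nu$ points from $\theta_0$ into $J=(\theta_0,\theta_0+\epsilon)$. For small $\epsilon$ the annulus above $J$ avoids the support of $\mathcal D$, so each $f\in H$ is a Laurent series $\sum a_kT^k$ on it. If $f\neq0$ and $s=d_\nu F_f$, then after shrinking $\epsilon$ the function $F_f$ is affine of slope $s$ on $J$. By~\eqref{eq:norm}, the term $a_sT^s$ is then strictly larger than all the others at every point of $J$. In particular $a_s\neq0$.

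Pick any nonzero $f_1\in H$, with slope $s_1$. The equation $a_{s_1}=0$ defines a hyperplane of $H$ which contains no function of slope $s_1$. Pick a nonzero $f_2$ in this hyperplane, and continue in the same way inside it. This produces a basis with distinct slopes.

Let $c_iT^{s_i}$ be the dominant term of $f_i$, and take $\eta=dT/T$. The operator $\partial=T\,d/dT$ multiplies $T^k$ by the integer $k$. So, for $\epsilon$ small,
\[
\partial^{\,j}f_i=c_iT^{s_i}\bigl(s_i^{\,j}+u_{ij}\bigr),\qquad |u_{ij}|<1\text{ on }J.
\]
By Vandermonde's formula,
\[
\det\bigl(\partial^{\,j}f_i\bigr)=c_1\cdots c_N\,T^{s_1+\dots+s_N}\Bigl(\,\prod_{i<k}(s_k-s_i)+u\Bigr),\qquad |u|<1\text{ on }J.
\]
The product is a nonzero integer, so the last factor has absolute value one on $J$. Hence $F_{\Wr}$ has slope $s_1+\dots+s_N$ there.
\end{proof}

\section{The local estimate}\label{sec:local}

Put $D=\tau_*\mathcal D$, $W=\tau_*\mathcal W$ and $Z=W-bK$. The slope formula for $\Wr$ gives
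\begin{equation}\label{eq:Z}
Z=ND+\div(F_{\Wr}),\qquad \deg Z=Nd=2b+gN.
\end{equation}

\begin{prop}\label{prop:local}
For every tangent direction $\nu$ of $\Gamma$, we have $b\leq h_\nu(Z)\leq b+gN$.
\end{prop}

\begin{proof}
Take the basis of Lemma~\ref{lem:wronskian}, ordered so that $s_1<\dots<s_N$. The divisor
\[
E_i=\tau_*\bigl(\mathcal D+\div(f_i)\bigr)=D+\div(F_{f_i})
\]
is effective of degree $d$. By Lemma~\ref{lem:currents}(1) and (2), the number
\[
t_i=h_\nu(E_i)=h_\nu(D)+s_i
\]
lies in $[0,d]$. Consecutive $t_i$ differ by at least one, so
\[
i-1\ \leq\ t_i\ \leq\ d-(N-i)=i-1+g .
\]
On the other hand, \eqref{eq:Z} and Lemmas~\ref{lem:currents}(1) and~\ref{lem:wronskian} give $h_\nu(Z)=Nh_\nu(D)+\sum s_i=\sum t_i$. Now add the inequalities for $i=1,\dots,N$.
\end{proof}

\section{Proof of Theorems~\ref{thm:estimate} and~\ref{thm:main}}\label{sec:proof}

For a divisor $E$ and a subset $A$ of $\Gamma$, let $E(A)$ be the sum of the coefficients of $E$ on $A$.

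\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
By Proposition~\ref{prop:local}, $h_\nu(Z)=b+gN\varepsilon_\nu$ with $0\leq\varepsilon_\nu\leq1$. We evaluate the identities (2) and (3) of Lemma~\ref{lem:currents} on $Z$, using $\deg Z=Nd=2b+gN$.

For a point $x$, with sums taken over $\nu\in\T_x(\Gamma)$, we get
\[
W(x)=bK(x)+\deg Z-\sum h_\nu(Z)=g_xN(N-1)+gN\Bigl(1-\sum\varepsilon_\nu\Bigr).
\]
Divide by $\deg W=gN^2$. Since $\mu_{\ad}(\{x\})=g_x/g$, this gives
\[
N\bigl(\mu_M(\{x\})-\mu_{\ad}(\{x\})\bigr)=1-\frac{g_x}g-\sum\varepsilon_\nu\ \in\ [-\val(x),\,1].
\]

For an open segment $I$, put $m=\mu_{\ad}(I)$, so that $0\leq gm\leq1$. As $K$ vanishes on $I$,
\[
W(I)=Z(I)=h_\nu(Z)+h_{\nu'}(Z)-(1-gm)\deg Z=gmNd+gN(\varepsilon_\nu+\varepsilon_{\nu'}-1).
\]
Dividing by $gN^2$ and using $d=N+g-1$, we find
\[
N\bigl(\mu_M(I)-\mu_{\ad}(I)\bigr)=(g-1)m+\varepsilon_\nu+\varepsilon_{\nu'}-1\ \in\ [-1,\,2].\qedhere
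\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A continuous function $\varphi$ on a skeleton $\Gamma$ is a uniform limit of finite linear combinations of indicator functions of points and open segments. All our measures are probability measures, so Theorem~\ref{thm:estimate} with $M=L^{\otimes n}$ gives
\[
\frac1{\deg(\mathcal W_n)}\int_{X^{\an}}\varphi\circ\tau\ d\delta_{\mathcal W_n}
=\int_\Gamma\varphi\ d\mu_{L^{\otimes n}}
\ \longrightarrow\ \int_\Gamma\varphi\ d\mu_{\ad}
=\int_{X^{\an}}\varphi\circ\tau\ d\mu_{\ad}.
\]
This is the assertion on $\Gamma$. The compact space $X^{\an}$ is the inverse limit of its skeleta. So, as $\Gamma$ and $\varphi$ vary, the functions $\varphi\circ\tau$ form an algebra that contains the constants and separates points. By the Stone--Weierstrass theorem this algebra is dense in the continuous functions on $X^{\an}$, and the assertion on $X^{\an}$ follows.
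\end{proof}

\end{document}
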